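# Boundary observability of the depolymerization equation by repeated time averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doumic and Moireau proved a logarithmic observability inequality for an advection–diffusion equation with a dynamic boundary condition, using a global Carleman estimate. We prove the same inequality, with the same dependence on the diffusion parameter and the observation time, by a short elementary argument. Averaging a solution over a short time interval halves a weighted maximum norm, up to observed terms. The same averaging retains at least three quarters of the Hilbert norm. Comparing these two geometric rates gives the theorem. It also improves the power of the logarithm from 1 to the optimal value 2.

## 1. Introduction

Fix $b,L>0$, and let $0<\varepsilon\le 1$ and $T>0$. All functions are real-valued. The second-order model of depolymerization in [DM] is

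$$
\begin{cases}
U_t=bU_x+\dfrac{b\varepsilon}{2}U_{xx}, & t>0,\ 0<x<L,\\[1mm]
U_t(t,0)=bU_x(t,0),\quad U(t,L)=0, & t>0,\\[1mm]
U(0,\cdot)=U^0 .
\end{cases}
\tag{1}
$$

One observes $U(t,0)$ for $0<t<T$ and wants to recover $U^0$. Put

$$
E=\|U^0\|_{L^2(0,L)}^2+\varepsilon|U^0(0)|^2,\qquad
Y=\int_0^T|U(t,0)|^2\,dt,\qquad
\theta=\frac1\varepsilon\Bigl(1+\frac1T\Bigr),
$$

and let $\rho(x)=xe^x$ for $x\ge0$. The main result of Doumic and Moireau [DM, Theorem 4.5] is the following.

**Theorem 1.** *There are constants $c,C>0$, depending only on $b$ and $L$, with the following property. Let $U^0\in H^1(0,L)$ be nonzero, with $U^0(L)=0$ and $\|U^0\|_{H^1}\le M$. Then $Y>0$ and*

$$
E\le \frac{Ce^{2L/\varepsilon}M^2}{\rho^{-1}(Z)}\,\frac T\varepsilon,
\qquad\text{where}\qquad
Z=C\,T^7\varepsilon\,(1+T)^{-3}e^{2L/\varepsilon}e^{-c\theta}\,\frac{M^2}{Y}.
\tag{2}
$$

The estimates in [DM] are proved for $\varepsilon\in(0,1)$. The statement there also assumes $U^0\in H^2$, which we do not need.

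### Previous work

The only earlier proof of Theorem 1 that I know is the one in [DM]. Following Cornilleau and Guerrero [CG], it first establishes a global Carleman estimate. The dynamic boundary condition leaves an unobserved term $U_t(t,0)$ in that estimate, and a second series of weighted energy estimates removes it. The logarithmic convexity method of Bardos and Tartar [BT] then carries the information back to $t=0$.

Other methods are known for related one-dimensional problems.

- The moment method [FR] uses information on the eigenvalues and bounds for biorthogonal families. It is applied to a dynamic boundary condition in [CIMO].
- Transmutation [EZ] and flatness [MRR] solve the equation sideways in $x$, using Gevrey functions of time and series involving all their derivatives.
- Dardé and Ervedoza [DE] combine a Carleman-type estimate, the Fourier transform and the Phragmén–Lindelöf principle.

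### What is new

The contribution is the proof in Section 3. It consists of a calculus inequality in one variable, a scalar recursion $m_{k+1}\le\frac12m_k+(\text{observation})$, and the Cauchy–Schwarz inequality. It needs no Carleman estimate, eigenvalue information, cutoff function, power series or complex analysis. The dynamic boundary condition causes no extra work, because the time average of $U_t(\cdot,0)$ is a difference of two observed values.

To my knowledge this argument is new. No result of [DM] is used, and the only background is the spectral theorem for the operator of a closed symmetric form.

The proof also gives more than Theorem 1. For fixed $\varepsilon$ and $T$, (2) bounds $E/M^2$ by a multiple of $1/\log(M^2/Y)$ as $Y/M^2\to0$. Section 5 improves this to $1/\log^2(M^2/Y)$, shows that the exponent 2 is optimal, and recovers final-time observability. That section is not needed for Theorem 1.

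### Sources of ideas

Integrating in time and then reading the equation sideways is the idea behind transmutation [EZ]. Iterated averages are a classical substitute for Gevrey cutoffs, associated with Ehrenpreis; see [H, §1.3]. Step 3 below is a discrete form of logarithmic convexity [BT]. The symmetrizing weight is the one used in [DM].

Observation costs that are exponential in the frequency of the datum, as in Theorem 2, are known for interior observation of the heat equation [FZ, P, LL]. Sharp logarithmic stability from lateral Cauchy data in the Dirichlet setting is studied in [CLL].

## 2. Setting

Set

$$
u(t,x)=U\Bigl(\frac{2L^2t}{b\varepsilon},\,Lx\Bigr),\qquad
\beta=\frac{2L}{\varepsilon},\qquad
\tau=\frac{b\varepsilon T}{2L^2}.
$$

The observation interval becomes $(0,\tau)$, and (1) becomes

$$
u_t=u_{xx}+\beta u_x\quad(0<x<1),\qquad
u_t(t,0)=\beta u_x(t,0),\qquad u(t,1)=0.
\tag{3}
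$$

Let $H=L^2([0,1],\mu)$, where $\mu$ is the measure $e^{\beta x}dx$ plus an atom of mass $1/\beta$ at $0$. Let $V=\{f\in H^1(0,1):f(1)=0\}$, which is dense in $H$. Write

$$
\|f\|^2=\int_0^1f^2e^{\beta x}\,dx+\frac{f(0)^2}{\beta},
\qquad
a(f)=\int_0^1(f')^2e^{\beta x}\,dx .
$$

For $f\in V$ we have $\max|f|\le\int_0^1|f'|\le a(f)^{1/2}$.

The form $a$ with domain $V$ is closed. It therefore defines a self-adjoint operator $A\ge0$ on $H$, with $\operatorname{Dom}A^{1/2}=V$ and $a(f)=\|A^{1/2}f\|^2$ [K, Chapter VI, §2]. One integration by parts shows that $\operatorname{Dom}A=H^2\cap V$ and that

$$
-Af=g\quad\Longleftrightarrow\quad
f''+\beta f'=g\ \text{ on }(0,1)\quad\text{and}\quad\beta f'(0)=g(0).
\tag{4}
$$

Thus the solution of (3) is $u(t)=e^{-tA}u^0$. Up to scaling, this is the semigroup solution considered in [DM].

For nonzero $u^0\in V$, define the *frequency*

$$
\omega=\frac{a(u^0)^{1/2}}{\|u^0\|}.
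$$

By the spectral theorem, $u\in C([0,\infty);V)$ and $a(u(t))\le a(u^0)$. Using also $(1-e^{-s})^2\le s$ for $s\ge0$, we obtain

$$
|u(t,x)|\le\omega\|u^0\|,
\qquad
\|u(t)-u^0\|\le\sqrt t\,\omega\|u^0\|.
\tag{5}
$$

Finally, for $h>0$ let

$$
J=\frac1h\int_0^he^{-sA}\,ds
$$

be the time average. This operator is bounded and symmetric, commutes with $e^{-tA}$, maps $H$ into $\operatorname{Dom}A$, and satisfies

$$
-AJ=\frac{e^{-hA}-I}{h}.
\tag{6}
$$

## 3. The main estimate

**Theorem 2.** *Let $\beta,\tau>0$, and let $u$ solve (3) with nonzero datum $u^0\in V$ of frequency $\omega$. For every integer*

$$
R\ge\max\{\beta,\ 1/\beta,\ 8\omega,\ 32/\tau\}
$$

*we have*

$$
\|u^0\|\le e^{7R}\,\|u(\cdot,0)\|_{L^2(0,\tau)}.
$$

**Proof.** Normalize $\|u^0\|=1$ and put

$$
\delta=\|u(\cdot,0)\|_{L^2(0,\tau)},\qquad
h=\frac4{R^2},\qquad n=8R,\qquad
N(f)=\max_{0\le x\le1}e^{-Rx}|f(x)|.
$$

Note that $nh=32/R\le\tau$.

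**Step 1. A calculus inequality.** For $g\in C^1[0,1]$ and $\gamma\ge0$,

$$
g(x)=e^{-\gamma x}g(0)+\int_0^xe^{-\gamma(x-s)}(g'+\gamma g)(s)\,ds .
$$

Since $\int_0^xe^{Rs}ds\le e^{Rx}/R$, this gives $N(g)\le|g(0)|+N(g'+\gamma g)/R$. Apply this with $(g,\gamma)=(f,0)$ and then with $(g,\gamma)=(f',\beta)$. For $f\in C^2[0,1]$ we get

$$
N(f)\le|f(0)|+\frac{|f'(0)|}{R}+\frac{N(f''+\beta f')}{R^2}.
\tag{7}
$$

**Step 2. Each averaging halves $N$, up to the observation.** Let $u_k(t)=J^ku(t)$, so that

$$
u_{k+1}(t)=\frac1h\int_t^{t+h}u_k(s)\,ds .
$$

For $1\le k\le n$ put

$$
I_k=[0,\tau-kh],\qquad m_k=\max_{t\in I_k}N(u_k(t)).
$$

Let $\eta=h^{-1/2}\delta=R\delta/2$. By Cauchy–Schwarz, $|u_1(t,0)|\le\eta$ on $I_1$. Further averaging preserves this bound, so $|u_k(t,0)|\le\eta$ on $I_k$.

Let $1\le k<n$, $t\in I_{k+1}$ and $f=u_{k+1}(t)$. By (4) and (6),

$$
f''+\beta f'=\frac{u_k(t+h)-u_k(t)}h,
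\qquad
\beta f'(0)=\frac{u_k(t+h,0)-u_k(t,0)}h .
$$

In particular $f\in C^2[0,1]$. Both $t$ and $t+h$ lie in $I_k$. Since $2/h=R^2/2$ and $1/\beta\le R$, we obtain

$$
|f(0)|\le\eta,\qquad
|f'(0)|\le\frac{R^3}2\,\eta,\qquad
N(f''+\beta f')\le\frac{R^2}2\,m_k .
$$

Hence (7) gives

$$
m_{k+1}\le\Bigl(1+\frac{R^2}2\Bigr)\eta+\frac{m_k}2\le e^R\eta+\frac{m_k}2 .
$$

By (5), $m_1\le\omega\le R/2$. Iterating the recursion,

$$
N(J^nu^0)\le m_n\le2e^R\eta+2^{1-n}m_1\le R\,\bigl(e^R\delta+2^{-n}\bigr).
\tag{8}
$$

**Step 3. Each averaging retains three quarters of $\|\cdot\|$.** By (5), $\|Ju^0-u^0\|\le\sqrt h\,\omega=2\omega/R\le\frac14$. Hence $\|Ju^0\|\ge\frac34$. Since $J$ is symmetric,

$$
\|J^ku^0\|^2=\langle J^{k-1}u^0,J^{k+1}u^0\rangle\le\|J^{k-1}u^0\|\,\|J^{k+1}u^0\| .
$$

So these norms are all positive, and the ratios $\|J^{k+1}u^0\|/\|J^ku^0\|$ are nondecreasing in $k$. The first ratio is at least $\frac34$, and therefore

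$$
\|J^nu^0\|\ge(3/4)^n .
\tag{9}
$$

**Step 4. Comparison.** The total mass of $\mu$ is $e^\beta/\beta\le Re^R\le e^{2R}$. Thus $\|f\|\le e^R\max|f|\le e^{2R}N(f)$ for continuous $f$. Combining (8), (9) and $R\le e^R/2$, we get

$$
(3/4)^n\le\tfrac12e^{4R}\delta+\tfrac12e^{3R}\,2^{-n}.
$$

Recall that $n=8R$, and note that $(4/3)^8<e^3<(3/2)^8$. The second of these inequalities shows that the last term is at most $\frac12(3/4)^n$. The first then gives

$$
1\le(4/3)^{8R}e^{4R}\delta\le e^{7R}\delta .\qquad\blacksquare
$$

## 4. Proof of Theorem 1

It remains to undo the scaling. The definitions give

$$
\|u^0\|^2\ge\frac E{2L},\qquad
a(u^0)\le Le^{2L/\varepsilon}M^2,\qquad
\|u(\cdot,0)\|_{L^2(0,\tau)}^2=\frac{b\varepsilon}{2L^2}\,Y .
$$

Put $Q=e^{2L/\varepsilon}M^2/E$, so that $\omega\le L\sqrt{2Q}$. Theorem 2, with the least admissible $R$, yields

$$
E\le\frac{b\varepsilon}L\,e^{14R}\,Y,
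\qquad
R\le1+\frac{2L}\varepsilon+\frac\varepsilon{2L}+8L\sqrt{2Q}+\frac{64L^2}{b\varepsilon T}.
$$

Since $\varepsilon\le1$, there is a constant $K>0$, depending only on $b$ and $L$, such that

$$
E\le e^{K\theta+K\sqrt Q}\,Y .
\tag{10}
$$

In particular $Y>0$. Set

$$
c=2K,\qquad C=K+3(1+L),\qquad X=\frac{CTQ}{\varepsilon}.
$$

By the arithmetic–geometric mean inequality,

$$
\sqrt Q\le\frac\varepsilon T+\frac{TQ}\varepsilon\le\theta+\frac{TQ}\varepsilon .
$$

Also $|U^0(0)|^2\le LM^2$, because $U^0(L)=0$. Hence $E\le(1+L)M^2$, and so $1\le(1+L)Q/\varepsilon$. These two bounds give

$$
K\theta+K\sqrt Q+3T\le c\theta+X .
$$

Using (10) and $\varepsilon^2T^6(1+T)^{-3}\le T^3\le e^{3T}$, we conclude that

$$
Z=X\,\frac{\varepsilon^2T^6}{(1+T)^3}\,e^{-c\theta}\,\frac EY
\le X\,e^{3T-c\theta+K\theta+K\sqrt Q}
\le Xe^X=\rho(X).
$$

Therefore

$$
\rho^{-1}(Z)\le X=\frac{Ce^{2L/\varepsilon}M^2}{E}\,\frac T\varepsilon,
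$$

which is (2). $\blacksquare$

## 5. Two complements

### The optimal logarithmic rate

**Proposition 3.** *Under the hypotheses of Theorem 1, with $K$ as in (10),*

$$
E\le\frac{(K+2)^2\,e^{2L/\varepsilon}M^2}{\log^2\bigl(1+e^{2L/\varepsilon-K\theta}M^2/Y\bigr)} .
\tag{11}
$$

*The exponent 2 is optimal: for any fixed $b,L,\varepsilon,T$, there is a sequence of data with $\|U^0\|_{H^1}=1$, $Y\to0$ and $\liminf E\log^2(1/Y)>0$.*

**Proof.** By (10),

$$
1+e^{2L/\varepsilon-K\theta}\frac{M^2}Y
=1+Qe^{-K\theta}\frac EY
\le(1+Q)e^{K\sqrt Q}\le e^{(K+2)\sqrt Q}.
$$

Taking logarithms and squaring gives (11).

We turn to optimality. For each $k\ge1$, the equation $\beta\nu\cot\nu=\nu^2-\beta^2/4$ has a root $\nu_k\in(k\pi,(k+1)\pi)$. By (4),

$$
\varphi_k(x)=e^{-\beta x/2}\,\frac{\sin(\nu_k(1-x))}{\sin\nu_k}
$$

is an eigenfunction of $A$ with eigenvalue $\lambda_k=\nu_k^2+\beta^2/4$. These eigenfunctions are orthogonal in $H$. Since $\varphi_k(0)=1$, they satisfy $\|\varphi_k\|^2\ge1/\beta$.

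For $m\ge1$, let $j$ and $k$ range over $\{10m,\dots,11m\}$, and put

$$
u^0=\sum_kd_k\varphi_k,\qquad
d_k=\prod_{j\ne k}(\lambda_k-\lambda_j)^{-1},\qquad
\Lambda=\lambda_{10m}.
$$

Then $u(t,0)=\sum_kd_ke^{-\lambda_kt}$ is a divided difference of order $m$ of $\lambda\mapsto e^{-\lambda t}$. The mean value theorem for divided differences gives

$$
|u(t,0)|\le\frac{t^me^{-\Lambda t}}{m!}\le\Lambda^{-m}.
$$

Since $\nu_{11m}/\nu_{10m}\le6/5$, all these eigenvalues lie in $[\Lambda,\frac32\Lambda]$. Thus $|d_k|\ge(2/\Lambda)^m$, and orthogonality gives $\|u^0\|\ge\beta^{-1/2}(2/\Lambda)^m$. Consequently

$$
|u(t,0)|\le\sqrt\beta\,2^{-m}\|u^0\|,
\qquad
\omega^2\le\lambda_{11m}=O(m^2).
$$

For fixed parameters, $E$ is comparable to $\|u^0\|^2$, and $\|U^0\|_{H^1}^2$ is comparable to $a(u^0)$. After normalizing $\|U^0\|_{H^1}=1$, we get $E\ge c_1m^{-2}$ and $Y\le c_24^{-m}$, with $c_1,c_2>0$ independent of $m$. This proves the claim. $\blacksquare$

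### Final-time observability

In [DM] the Carleman estimate also serves to give observability at the final time. This too follows from Theorem 2.

**Proposition 4.** *There is a constant $K'$, depending only on $b$ and $L$, such that under the hypotheses of Theorem 1,*

$$
\|U(T,\cdot)\|_{L^2(0,L)}^2\le e^{K'\theta}\,Y .
$$

**Proof.** Since $e^{-tA}$ is injective, $u(t)\ne0$ for all $t$. Let $\omega(t)$ be the frequency of $u(t)$. For $0\le t\le\tau$ put

$$
F(t)=\log\frac{\|u(t)\|}{\|u(\tau)\|}.
$$

Then $F'=-\omega^2$ and $F\ge0$. For $0\le t\le\tau/2$, Theorem 2 on the interval $(t,t+\tau/2)$ gives

$$
\|u(\tau)\|\le
\exp\Bigl(7\bigl(1+\beta+\tfrac1\beta+\tfrac{64}\tau\bigr)+56\,\omega(t)-F(t)\Bigr)\,\|u(\cdot,0)\|_{L^2(0,\tau)} .
$$

Let $p=2\cdot56^2/\tau$, and suppose that $56\,\omega>F+p$ throughout $[0,\tau/2]$. Then $\bigl(1/(F+p)\bigr)'>56^{-2}$ there. Integrating gives $1/(F(\tau/2)+p)>1/p$, which contradicts $F\ge0$.

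So $56\,\omega(t)-F(t)\le p$ for some $t\in[0,\tau/2]$. Choosing this $t$ and undoing the scaling as in Section 4 finishes the proof. $\blacksquare$

## References

[BT] C. Bardos and L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973).

[CLL] L. Chen, H. Liu and H. Liu, *Boundary spectral inequalities from measurable sets on $W^{2,\infty}$ manifolds and their applications*, arXiv:2608.21039.

[CIMO] S. E. Chorfi, M. I. Ismailov, L. Maniar and I. Öner, *Boundary null controllability of the heat equation with Wentzell boundary condition and Dirichlet control*, arXiv:2408.01740.

[CG] P. Cornilleau and S. Guerrero, *Controllability and observability of an artificial advection-diffusion problem*, arXiv:0902.4881.

[DE] J. Dardé and S. Ervedoza, *On the cost of observability in small times for the one-dimensional heat equation*, Anal. PDE 12 (2019).

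[DM] M. Doumic and P. Moireau, *Asymptotic approaches in inverse problems for depolymerization estimation*, arXiv:2410.00460.

[EZ] S. Ervedoza and E. Zuazua, *Sharp observability estimates for heat equations*, Arch. Ration. Mech. Anal. 202 (2011).

[FR] H. O. Fattorini and D. L. Russell, *Exact controllability theorems for linear parabolic equations in one space dimension*, Arch. Rational Mech. Anal. 43 (1971).

[FZ] E. Fernández-Cara and E. Zuazua, *The cost of approximate controllability for heat equations: the linear case*, Adv. Differential Equations 5 (2000).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LL] C. Laurent and M. Léautaud, *Tunneling estimates and approximate controllability for hypoelliptic equations*, arXiv:1703.10797.

[MRR] P. Martin, L. Rosier and P. Rouchon, *Null controllability of one-dimensional parabolic equations by the flatness approach*, SIAM J. Control Optim. 54 (2016); arXiv:1410.2588.

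[P] K. D. Phung, *Note on the cost of the approximate controllability for the heat equation with potential*, J. Math. Anal. Appl. 295 (2004).
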